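\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\AM}{\operatorname{AM}}
\newcommand{\mult}{\mathbf{m}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}

\title{An explicit approximate diagonal for Fourier algebras of discrete commutative hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alaghmandan and Crann on amenability of the Fourier algebra of a discrete commutative regular Fourier hypergroup whose Haar measure takes finitely many values. A bounded approximate diagonal is obtained by applying one fixed polynomial to tensors built from finite partitions of the dual space. The argument rests on the Plancherel theorem, removes two hypotheses from the original statement, and bounds the amenability constant. We also show that the theorem fails if the Haar measure is only assumed to be bounded.
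\end{abstract}

\section{Introduction}

Several central algebras of abstract harmonic analysis are Fourier algebras of discrete commutative hypergroups. The basic example is the center $ZL^1(G)$ of the group algebra of a compact group $G$, which is the Fourier algebra of the hypergroup of irreducible representations of $G$. Azimifard, Samei and Spronk \cite[Conjecture~0.1]{AzSaSp} conjectured that $ZL^1(G)$ is amenable exactly when $G$ has an open abelian subgroup.

Alaghmandan and Crann proved that this condition is sufficient, as a consequence of their main theorem \cite[Theorem~4.4]{AC}: \emph{if $H$ is a discrete commutative regular Fourier hypergroup such that $H$ satisfies Reiter's condition $(P_2)$, $B(H\times H)=B_\lambda(H\times H)$, and the Haar measure $\lambda$ takes finitely many values on points, then $A(H)$ is amenable.} Here $B$ and $B_\lambda$ are the full and reduced Fourier--Stieltjes spaces.

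Their proof, the only one known to us, shows that the indicator function $1_\Delta$ of the diagonal is a multiplier of $A(H\times H)$. It uses a hypergroup version of Leptin's theorem \cite{Al2}, an identification of the multiplier algebra with $B_\lambda$, an extension theorem for homomorphisms into dual Banach algebras, and Gelfand theory in the multiplier algebra.

In this note we use none of these tools, and write down an approximate diagonal directly. If $c_1,\dots,c_n$ are the values of $\lambda$, it is
\[
d_P=1-\prod_{j=1}^n(1-c_jw_P),\qquad
w_P=\sum_{E\in P}\frac{u_E\otimes\overline{u_E}}{\varpi(E)} .
\]
Here $\varpi$ is the Plancherel measure, $P$ runs over the finite Borel partitions of the dual of $H$, and $u_E$ is the inverse Fourier transform of $1_E$. The verification needs neither $(P_2)$ nor the hypothesis on $B(H\times H)$.

Two ideas come from \cite{AC}. One is to start from the kernel $1_\Delta(x,y)/\lambda(x)$, which $w_P$ approximates. The other is to use a polynomial whose roots are the numbers $1/c_j$; in \cite{AC} it serves to show that the multiplier $1/\lambda$ is invertible. The tensor $w_P$ is the usual step-function approximation of a measure on the anti-diagonal, whose role for compact abelian groups is described in \cite[Section~1]{AzSaSp}. The simplification comes from noticing that the rows and columns of $w_P$ converge \emph{in norm}, so that the polynomial can be applied to $w_P$ itself.

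Section~\ref{s:prelim} fixes notation. The proof is in Section~\ref{s:main}, followed by its consequences for compact and discrete groups in Subsections~\ref{ss:compact} and~\ref{ss:discrete}. Section~\ref{s:example}, which plays no part in the proof, shows that finiteness of the set of values of $\lambda$ cannot be weakened to boundedness.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Discrete commutative hypergroups}

Our references for hypergroups are \cite{BH,Je}. A \emph{discrete commutative hypergroup} is a set $H$ together with finitely supported probability measures $x\cdot y$ on $H$, for $x,y\in H$, whose bilinear extension is an associative and commutative product with an identity $e\in H$. One also requires an involution $x\mapsto\tilde x$ which respects the product, such that $e\in\supp(x\cdot y)$ if and only if $y=\tilde x$. The normalized Haar measure is given by $\lambda(x)=1/(x\cdot\tilde x)(\{e\})$. We write $u(x\cdot y)$ for $\int u\,d(x\cdot y)$, and $\delta_x$ for the indicator function of $\{x\}$.

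The dual $\widehat H$ consists of the non-zero bounded functions $\chi$ on $H$ with $\chi(x\cdot y)=\chi(x)\chi(y)$ and $\chi(\tilde x)=\overline{\chi(x)}$. It is compact under pointwise convergence. For $x\in H$, define a continuous function on $\widehat H$ by
\[
g_x(\chi)=\overline{\chi(x)}.
\]
In this setting the Plancherel theorem \cite[Theorem~7.3I]{Je} says that there is a unique positive Radon measure $\varpi$ on $\widehat H$ with
\begin{equation}\label{e:orth}
\int_{\widehat H}\overline{\chi(x)}\chi(y)\,d\varpi(\chi)=\frac{\delta_x(y)}{\lambda(x)}\qquad(x,y\in H),
\end{equation}
and that the functions $g_x$ span a dense subspace of $L^2(\varpi)$. Taking $x=y=e$ shows that $\varpi$ is a probability measure.

\subsection{Fourier algebras and approximate diagonals}

The \emph{Fourier space} $A(H)$ consists of the convolutions $u=\xi*\eta$ with $\xi,\eta\in L^2(H,\lambda)$, normed by the infimum of $\norm{\xi}_2\norm{\eta}_2$ over all such factorizations. Since $\overline{\xi*\eta}=\overline\xi*\overline\eta$, complex conjugation is an isometry of $A(H)$. By the Plancherel theorem and the factorization $L^1=L^2\cdot L^2$, the inverse Fourier transform
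\[
f\mapsto\check f,\qquad \check f(y)=\int_{\widehat H}f(\chi)\chi(y)\,d\varpi(\chi),
\]
is a linear isometry of $L^1(\varpi)$ onto $A(H)$; see \cite[Section~4]{Mu1}. Equation \eqref{e:orth} now reads
\begin{equation}\label{e:gx}
\check g_x=\lambda(x)^{-1}\delta_x .
\end{equation}
In particular, the functions $\delta_x$ span a dense subspace of $A(H)$. Following \cite{Mu1}, we call $H$ a \emph{regular Fourier hypergroup} when pointwise multiplication makes $A(H)$ a Banach algebra.

Let $A$ be a commutative Banach algebra. The projective tensor product $A\pt A$ is a Banach algebra with $(a\otimes b)(a'\otimes b')=aa'\otimes bb'$. Put
\[
u\cdot(a\otimes b)=ua\otimes b,\qquad (a\otimes b)\cdot u=a\otimes bu,\qquad \mult(a\otimes b)=ab .
\]
By \cite{Jo}, $A$ is amenable if and only if it has a \emph{bounded approximate diagonal}, meaning a bounded net $(d_\alpha)$ in $A\pt A$ such that, for every $u\in A$,
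\begin{equation}\label{e:bad}
u\cdot d_\alpha-d_\alpha\cdot u\to0\qquad\text{and}\qquad u\,\mult(d_\alpha)\to u
\end{equation}
in norm. The \emph{amenability constant} $\AM(A)$ is the infimum of the bounds of such nets.

\section{Amenability of the Fourier algebra}\label{s:main}

\begin{lemma}\label{l:w}
Let $H$ be a discrete commutative regular Fourier hypergroup. There is a net $(w_P)$ in the closed unit ball of $A(H)\pt A(H)$ such that, for every $x\in H$, both $\delta_x\cdot w_P$ and $w_P\cdot\delta_x$ converge in norm to $\lambda(x)^{-1}\delta_x\otimes\delta_x$.
\end{lemma}

\begin{proof}
Direct the finite Borel partitions $P$ of $\widehat H$ by refinement. Cells of measure zero are omitted from the sums below. For a Borel set $E$ put $u_E=\check 1_E$, so that $\norm{u_E}=\norm{\overline{u_E}}=\varpi(E)$. Then
\[
w_P=\sum_{E\in P}\frac{u_E\otimes\overline{u_E}}{\varpi(E)}
\qquad\text{satisfies}\qquad
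\norm{w_P}\le\sum_{E\in P}\varpi(E)=1 .
\]
Fix $x\in H$. Replacing $g_x$ by its mean on each cell of $P$ gives the step function
\[
g_{x,P}=\sum_{E\in P}\frac{\overline{u_E(x)}}{\varpi(E)}\,1_E .
\]
Since $u\delta_x=u(x)\delta_x$ for every function $u$, we have
\[
w_P\cdot\delta_x=\check g_{x,P}\otimes\delta_x,\qquad
\delta_x\cdot w_P=\delta_x\otimes\overline{\check g_{x,P}} .
\]
Given $\varepsilon>0$, choose a finite Borel partition on each cell of which the bounded function $g_x$ oscillates by at most $\varepsilon$. Every finer partition $P$ satisfies $\norm{g_{x,P}-g_x}_1\le\varepsilon$. By \eqref{e:gx}, therefore, $\check g_{x,P}\to\lambda(x)^{-1}\delta_x$ in $A(H)$. This limit is real valued, so $\overline{\check g_{x,P}}$ converges to it as well.
\end{proof}

It remains to remove the factor $\lambda(x)^{-1}$.

\begin{theorem}\label{t:main}
Let $H$ be a discrete commutative regular Fourier hypergroup such that $\{\lambda(x):x\in H\}$ is a finite set $\{c_1,\dots,c_n\}$. Then $A(H)$ is amenable, and
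\[
\AM(A(H))\le\prod_{j=1}^n(1+c_j)-1 .
\]
\end{theorem}

\begin{proof}
The polynomial $q(t)=1-\prod_{j}(1-c_jt)$ has no constant term, and $q(\lambda(x)^{-1})=1$ for every $x\in H$. With $(w_P)$ as in Lemma~\ref{l:w}, put
\[
d_P=q(w_P)\in A(H)\pt A(H).
\]
Expanding the product and using $\norm{w_P}\le1$ gives $\norm{d_P}\le\prod_j(1+c_j)-1$.

Fix $x\in H$. As $\delta_x$ is an idempotent, $w\mapsto\delta_x\cdot w$ is an algebra endomorphism of $A(H)\pt A(H)$, and $\delta_x\otimes\delta_x$ is an idempotent. Hence
\[
\delta_x\cdot d_P=q(\delta_x\cdot w_P)\longrightarrow
q\bigl(\lambda(x)^{-1}\delta_x\otimes\delta_x\bigr)
=q\bigl(\lambda(x)^{-1}\bigr)\,\delta_x\otimes\delta_x=\delta_x\otimes\delta_x .
\]
In the same way $d_P\cdot\delta_x\to\delta_x\otimes\delta_x$. Consequently
\[
\delta_x\cdot d_P-d_P\cdot\delta_x\to0,\qquad
\delta_x\,\mult(d_P)=\mult(\delta_x\cdot d_P)\to\delta_x .
\]
This is \eqref{e:bad} for $u=\delta_x$. The net $(d_P)$ is bounded and the $\delta_x$ span a dense subspace, so \eqref{e:bad} holds for every $u\in A(H)$.
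\end{proof}

\begin{remark}
The net $(\mult(d_P))$ is a bounded approximate identity of $A(H)$. For discrete regular Fourier hypergroups, the existence of one is equivalent to $(P_2)$ by \cite[Section~3]{Al2}. Thus the condition $(P_2)$ in \cite[Theorem~4.4]{AC} follows from the hypothesis on $\lambda$.
\end{remark}

The two applications made in \cite{AC} now follow with explicit bounds, and with no need to compute a Fourier--Stieltjes space.

\subsection{The case of compact groups}\label{ss:compact}

\begin{corollary}
Let $G$ be a compact group with an open abelian subgroup of index $N$. Then $ZL^1(G)$ is amenable, and $\AM(ZL^1(G))\le\prod_{k=1}^N(1+k^2)-1$.
\end{corollary}

\begin{proof}
The classes of irreducible representations form a discrete commutative regular Fourier hypergroup $\Irr(G)$ with $\lambda(\pi)=(\dim\pi)^2$, and $A(\Irr(G))$ is isometrically isomorphic to $ZL^1(G)$ as a Banach algebra \cite[Theorem~3.7]{Al1}. In an irreducible representation $\pi$, the abelian subgroup has a common eigenvector. The translates of this vector by $N$ left coset representatives span an invariant subspace, so $\dim\pi\le N$. Theorem~\ref{t:main} applies.
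\end{proof}

\subsection{The case of discrete groups}\label{ss:discrete}

For a discrete group $G$, let $ZA(G)$ be the algebra of class functions in the Fourier algebra $A(G)$.

\begin{corollary}
Let $G$ be a discrete group whose derived subgroup has finite order $N$. Then $ZA(G)$ is amenable, and $\AM(ZA(G))\le(N+1)!-1$.
\end{corollary}

\begin{proof}
Each conjugacy class $C$ lies in one coset of the derived subgroup, so $|C|\le N$. The classes form a discrete commutative regular Fourier hypergroup $\Conj(G)$ with $\lambda(C)=|C|$, and $A(\Conj(G))$ is isometrically isomorphic to $ZA(G)$ as a Banach algebra \cite{Mu2}. Theorem~\ref{t:main} applies.
\end{proof}

\section{Hypergroups with bounded Haar measure}\label{s:example}

In both applications $\lambda$ is integer valued, so it takes finitely many values as soon as it is bounded. For general hypergroups the distinction matters, even in the presence of the other hypotheses of \cite[Theorem~4.4]{AC}.

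\begin{proposition}\label{p:example}
There is a discrete commutative regular Fourier hypergroup $H$ satisfying $(P_2)$, $B(H\times H)=B_\lambda(H\times H)$ and $\sup_x\lambda(x)<7$, such that $A(H)$ is not amenable.
\end{proposition}

The obstruction is the Wiener--Pitt phenomenon, in the following classical form coming from Riesz products (see \cite{GM}). Let $\Gamma=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$, with dual group $K=\{\pm1\}^{\mathbb N}$. Put $s(\gamma)=4^{-|\gamma|}$, where $|\gamma|$ is the number of non-zero coordinates of $\gamma$.

\begin{lemma}\label{l:WP}
The function $s$ has norm one in the Fourier--Stieltjes algebra $B(\Gamma)$, and $(1+s^2)^{-1}\notin B(\Gamma)$.
\end{lemma}

\begin{proof}
For $k\ge0$, the function $s^k$ is the transform of the law on $K$ of a sequence of independent signs with mean $4^{-k}$. These laws are mutually singular by the strong law of large numbers, so $\norm{\sum a_ks^k}=\sum|a_k|$ for finite sums. If $h=(1+s^2)^{-1}$ belonged to $B(\Gamma)$, then for every $N\geq1$ we would have
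\[
N=\Bigl\Vert\sum_{k=0}^{N-1}(-s^2)^k\Bigr\Vert=\bigl\Vert h\,\bigl(1-(-s^2)^N\bigr)\bigr\Vert\le2\norm h,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:example}]
\emph{The hypergroup.} Let $r=\sqrt2-1$, so that $r^2+2r=1$, and set
\[
H=\{(\gamma,z)\in\Gamma\times\mathbb R:\ z^2=r^2+2rs(\gamma)z\}.
\]
The fibre over $\gamma$ has two points, given by $z_\pm(\gamma)=r\bigl(s(\gamma)\pm\sqrt{1+s(\gamma)^2}\bigr)$, and $z_+z_-=-r^2$. Over $0$ the values are $1$ and $-r^2$; put $e=(0,1)$. Over $\gamma\ne0$ we have $r/\kappa\le|z_\pm|\le r\kappa$, where $\kappa=1.3$. Note that $r\kappa^3<1$.

Let $x=(\gamma,z)$ and $y=(\gamma',z')$ be in $H$. We claim that $zz'$ lies in the interval $[z_-(\gamma+\gamma'),z_+(\gamma+\gamma')]$. This is clear if $x$ or $y$ is $e$. If $\gamma=\gamma'$, then $zz'$ is either $-r^2$ or a square in $(0,1]$. In all other cases $\gamma+\gamma'\ne0$ and $|zz'|\le r^2\kappa^2<r/\kappa$. This proves the claim.

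Define $x\cdot y$ to be the unique probability measure on the fibre over $\gamma+\gamma'$ for which the second coordinate has mean $zz'$. This product is commutative with identity $e$. It is associative, since both bracketings of a triple product are probability measures on the same fibre with the same mean $zz'z''$. The mass of $x\cdot y$ at $e$ is $0$ if $\gamma\ne\gamma'$, and $(r^2+zz')/(1+r^2)$ if $\gamma=\gamma'$, so it is non-zero exactly when $x=y$. Thus $H$ is a hypergroup with trivial involution, and
\[
\lambda(\gamma,z)=\frac{1+r^2}{r^2+z^2}\le1+r^{-2}<7 .
\]

\emph{Its Fourier algebra.} Every function on $H$ is uniquely of the form $u=f+zg$ with $f,g$ functions on $\Gamma$, and then $u(x\cdot y)=f(\gamma+\gamma')+zz'g(\gamma+\gamma')$. Comparing the coefficients of $1,z,z',zz'$, we find that $u$ is multiplicative exactly when $f$ and $g$ are multiplicative and one of them is zero. Hence $\widehat H$ is the disjoint union of $K$ and $zK$. The Haar measures of total mass $r^2/(1+r^2)$ on $K$ and $1/(1+r^2)$ on $zK$ together satisfy \eqref{e:orth}, so their sum is $\varpi$. It follows that
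\[
A(H)=\{f+zg:\ f,g\in A(\Gamma)\},\qquad\norm{f+zg}=\norm f+\norm g .
\]
This is a Banach algebra, because $\norm s=1$, $r^2+2r=1$ and
\[
(f+zg)(f'+zg')=(ff'+r^2gg')+z\,(fg'+f'g+2rs\,gg').
\]
The measure $\varpi$ has full support. In particular $1\in\supp\varpi$, which for commutative hypergroups is equivalent to $(P_2)$ \cite{Sk}. Likewise $\varpi\times\varpi$ has full support in the dual $\widehat H\times\widehat H$ of $H\times H$. The full and reduced $C^*$-algebras of $H\times H$ therefore both equal $C(\widehat H\times\widehat H)$, and their duals $B(H\times H)$ and $B_\lambda(H\times H)$ coincide.

\emph{Non-amenability.} Suppose that $(d_\alpha)$ is a bounded approximate diagonal for $A(H)$. Taking $u=\delta_x$ in \eqref{e:bad} and evaluating at points gives $d_\alpha(x,y)\to\delta_x(y)$ for all $x,y\in H$. The contraction $D:A(H)\to A(\Gamma)$ defined by $D(f+zg)=g$ is given by
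\[
Du(\gamma)=\frac{u(x_+)-u(x_-)}{z_+(\gamma)-z_-(\gamma)},\qquad x_\pm=(\gamma,z_\pm(\gamma)).
\]
So $h_\alpha=\mult\bigl((D\otimes D)d_\alpha\bigr)$ is a bounded net in $A(\Gamma)$, and
\begin{align*}
h_\alpha(\gamma)&=\frac{d_\alpha(x_+,x_+)-d_\alpha(x_+,x_-)-d_\alpha(x_-,x_+)+d_\alpha(x_-,x_-)}{(z_+(\gamma)-z_-(\gamma))^2}\\
&\longrightarrow\frac{1}{2r^2\,(1+s(\gamma)^2)} .
\end{align*}
By weak$^*$ compactness of the closed balls of $M(K)$, a pointwise limit of a bounded net in $A(\Gamma)$ belongs to $B(\Gamma)$. This contradicts Lemma~\ref{l:WP}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al1} M. Alaghmandan, \emph{Approximate amenability of Segal algebras}, J. Aust. Math. Soc. \textbf{95} (2013), 20--35; arXiv:1203.4285.

\bibitem{Al2} M. Alaghmandan, \emph{Amenability notions of hypergroups and some applications to locally compact groups}, Math. Nachr. \textbf{290} (2017), 2088--2099; arXiv:1402.2263.

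\bibitem{AC} M. Alaghmandan and J. Crann, \emph{Fourier algebras of hypergroups and central algebras on compact (quantum) groups}, Studia Math. \textbf{239} (2017), 225--247; numbering as in arXiv:1606.05964.

\bibitem{AzSaSp} A. Azimifard, E. Samei and N. Spronk, \emph{Amenability properties of the centres of group algebras}, J. Funct. Anal. \textbf{256} (2009), 1544--1564; arXiv:0805.3685.

\bibitem{BH} W. R. Bloom and H. Heyer, \emph{Harmonic Analysis of Probability Measures on Hypergroups}, de Gruyter, Berlin, 1995.

\bibitem{GM} C. C. Graham and O. C. McGehee, \emph{Essays in Commutative Harmonic Analysis}, Springer, New York, 1979.

\bibitem{Je} R. I. Jewett, \emph{Spaces with an abstract convolution of measures}, Adv. Math. \textbf{18} (1975), 1--101.

\bibitem{Jo} B. E. Johnson, \emph{Approximate diagonals and cohomology of certain annihilator Banach algebras}, Amer. J. Math. \textbf{94} (1972), 685--698.

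\bibitem{Mu1} V. Muruganandam, \emph{Fourier algebra of a hypergroup. I}, J. Aust. Math. Soc. \textbf{82} (2007), 59--83.

\bibitem{Mu2} V. Muruganandam, \emph{Fourier algebra of a hypergroup. II. Spherical hypergroups}, Math. Nachr. \textbf{281} (2008), 1590--1603.

\bibitem{Sk} M. Skantharajah, \emph{Amenable hypergroups}, Illinois J. Math. \textbf{36} (1992), 15--46.

\end{thebibliography}

\end{document}
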